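\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\chi_{\mathrm{cf}}}
\newcommand{\kcf}{\chi_{k\text{\textup{-cf}}}}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Bounds for Conflict-Free Coloring of String Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex coloring of a graph is $k$-conflict-free ($k$-CF) if in every non-empty open neighborhood some color occurs between $1$ and $k$ times. For $k=1$ it is called conflict-free (CF). Keller, Rok and Smorodinsky proved that a $t$-colorable string graph on $n$ vertices has a CF-coloring with $O(t^2\log n)$ colors. We find the optimal bound for all $n$ and $t$.

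(i) $O(t\log n)$ colors suffice. More precisely, the worst case is $\Theta(t\log(2n/t^2))$ for $2\le t\le\sqrt n$ and $\Theta(\sqrt n)$ for larger $t$, and it is attained by segments. The upper bound holds with the Hall ratio in place of the chromatic number.

(ii) For $k$-CF-coloring with fixed $k$, the worst case is $\Theta(t\log(2n/t^{k+1}))$ for $2\le t\le n^{1/(k+1)}$ and $\Theta(n^{1/(k+1)})$ for larger $t$. The proof also gives the optimal bound $O(m^{1/(k+1)})$ for arbitrary hypergraphs with $m$ hyperedges.

(iii) The bound $O(t\log n)$ remains true when the $t$ color classes satisfy only a sparsity condition that allows them to contain large cliques. It follows that $n$ curves that cross a line, with a bounded number of crossings with each other and with the line, have a CF-coloring with nearly logarithmically many colors. For grounded L-shapes we obtain the tight bound $\Theta(\log n)$.
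\end{abstract}

\section{Introduction}

\subsection{Background}

\paragraph{Conflict-free coloring of hypergraphs and graphs.}
\begin{definition}
A coloring of the vertices of a hypergraph $H$ is a \emph{$k$-CF-coloring} if in every non-empty hyperedge some color occurs at least once and at most $k$ times. The least number of colors in such a coloring is $\kcf(H)$. For a graph $G$, these notions refer to the hypergraph of the open neighborhoods $N(v)$. When $k=1$ we speak of a \emph{CF-coloring} and write $\cf$.
\end{definition}

These colorings originate in work on frequency assignment by Even, Lotker, Ron and Smorodinsky~\cite{ELRS} and by Har-Peled and Smorodinsky~\cite{HS}. Every graph on $n$ vertices satisfies $\cf(G)=O(\sqrt n)$~\cite{Che,PT}. The $1$-subdivision of a clique shows that this is best possible even for bipartite graphs. For fixed $k\ge2$, Keller, Rok and Smorodinsky~\cite{KRS} proved that a hypergraph with $n$ vertices and $m$ hyperedges has $\kcf(H)=O(m^{1/(k+1)}\log^{k/(k+1)}n)$, and that the exponent of $m$ is optimal.

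\paragraph{String graphs with a given chromatic number.}
A \emph{string graph} has a vertex for each member of a finite family of plane curves, and an edge for each intersecting pair. For these graphs a small chromatic number does help. It is proved in~\cite{KRS} that
\begin{equation}\label{eq:old}
\cf(G)=O(\chi(G)^2\log n)
\end{equation}
for every string graph on $n$ vertices, and that bipartite string graphs may need $\Omega(\log n)$ colors. To our knowledge, \eqref{eq:old} has remained the best bound, also for $k$-CF-coloring.

\paragraph{Curves that meet a line.}
Some classes of string graphs have a small CF-chromatic number although they contain all cliques. The worst case is $\Theta(\log n)$ for intersection graphs of pseudo-discs~\cite{KS} and for circle graphs~\cite{KRS}. For \emph{grounded L-shapes}, that is, L-shaped curves whose top endpoints lie on one horizontal line, the bounds in~\cite{KRS} are $\Omega(\log n)$ and $O(\log^3n)$. Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP} reduced the latter to $O(\log^2n)$. Arbitrary curves that meet a line may need $\Omega(\sqrt n)$ colors. The paper~\cite{KRS} closes by suggesting that a good bound might hold if every two curves, and also every curve and the line, have a bounded number of common points.

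\subsection{Our results}

Throughout, $k$ is fixed, implicit constants may depend on it, and $\log$ is the binary logarithm.

\subsubsection{The optimal bound in terms of the chromatic number}

Our main result replaces~\eqref{eq:old} by a bound that is tight in the whole range of the parameters.

\begin{theorem}\label{thm:main}
Fix $k\ge1$. For integers $n,t\ge2$, let $f_k(n,t)$ be the maximum of $\kcf(G)$ over all string graphs $G$ with at most $n$ vertices and $\chi(G)\le t$. Then
\[
f_k(n,t)=
\begin{cases}
\Theta\!\left(t\log\dfrac{2n}{t^{k+1}}\right)&\text{if } t^{k+1}\le n,\\[3mm]
\Theta\!\left(n^{1/(k+1)}\right)&\text{if } t^{k+1}> n.
\end{cases}
\]
In particular, $\cf(G)=O(\chi(G)\log n)$. For $k=1$ the lower bound is attained by intersection graphs of segments.
\end{theorem}

The bound $O(\chi(G)\log n)$ has a short proof. In~\cite{KRS}, each of the $t$ color classes receives $O(t\log n)$ colors, so that it can supply a uniquely colored neighbor to the vertices of all other classes. We ask this of just one maximal independent set $I$. The remaining vertices then only have to serve the pairwise disjoint strings of $I$, which is cheaper by a factor of $t$. A random coloring gives the further saving for large $t$.

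The argument uses only the existence of large independent sets. The \emph{Hall ratio} $\rho(G)$ is the maximum of $|U|/\alpha(G[U])$ over non-empty sets $U\subseteq V(G)$, where $\alpha$ is the independence number. It is at most the fractional chromatic number, and so at most $\chi(G)$.

\begin{theorem}\label{thm:hall}
A string graph $G$ with $n$ vertices, Hall ratio $\rho$ and maximum degree $\Delta\ge2$ satisfies
\[
\cf(G)=O\big(\rho\log(2+n/\rho^2)\big)\qquad\text{and}\qquad \cf(G)=O(\rho\log\Delta).
\]
No function of the clique number can replace $\rho$: there are $K_4$-free string graphs on $n$ vertices with $\cf(G)=\Omega(\log n\log\log n)$.
\end{theorem}

\subsubsection{General hypergraphs}

The same random coloring removes the logarithmic factor from the general bound of~\cite{KRS}.

\begin{theorem}\label{thm:hyper}
For fixed $k$, every hypergraph $H$ with at most $m\ge1$ hyperedges satisfies $\kcf(H)=O(m^{1/(k+1)})$.
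\end{theorem}

\subsubsection{String graphs with a large chromatic number}

We also weaken the hypothesis that the color classes are independent. For vertex sets $U,S$ of a graph $G$, let $D(U,S)$ be the simple graph on $U$ whose edges are the two-element sets of the form $N(v)\cap U$ with $v\in S$.

\begin{definition}
Let $\beta\ge1$. A set $U\subseteq V(G)$ is \emph{$\beta$-sparse} if $D(W,S)$ has at most $\beta|W|$ edges for every $W\subseteq U$ and every independent set $S$ of $G$.
\end{definition}

Independent sets in string graphs are $3$-sparse (Lemma~\ref{lem:planar}), but a sparse set may also contain large cliques.

\begin{theorem}\label{thm:sparse}
Let $G$ be a string graph on $n\ge2$ vertices. If $V(G)$ is a union of $t$ sets, each of them $\beta$-sparse, then $\cf(G)=O(\beta^7\,t\log n)$.
\end{theorem}

The case $t=1$ confirms the suggestion made in~\cite{KRS}. We say that curves are in \emph{general position} if they are simple arcs and each intersection point is a proper crossing of exactly two of them.

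\begin{theorem}\label{thm:line}
Fix $s\ge1$. Let $G$ be the intersection graph of a family $\mathcal F$ of $n\ge2$ curves, each of which crosses a line $\ell$. Suppose that $\mathcal F\cup\{\ell\}$ is in general position.
\begin{enumerate}
\item If any two members of $\mathcal F\cup\{\ell\}$ cross at most $s$ times, then $\cf(G)=O(2^{a(n)^{C}}\log n)$, where $a(n)$ is the inverse Ackermann function and $C$ depends only on $s$.
\item If each curve consists of at most $s$ axis-parallel segments, then $\cf(G)=O(\log n)$.
\end{enumerate}
\end{theorem}

After a small perturbation and extension, part~2 applies to grounded L-shapes. By the lower bound of~\cite{KRS}, their worst case is therefore $\Theta(\log n)$. Table~\ref{tab} compares the old and the new bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
Class & Earlier upper bound & This paper\\
\hline
String graphs, $\chi\le t\le\sqrt n$ & $O(t^2\log n)$ \cite{KRS} & $\Theta(t\log(2n/t^2))$\\
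String graphs, $\chi\le t\le n^{1/(k+1)}$, $k$-CF & $O(t^2\log n)$ \cite{KRS} & $\Theta(t\log(2n/t^{k+1}))$\\
Hypergraphs, $k$-CF, $k\ge2$ & $O(m^{1/(k+1)}\log^{k/(k+1)}n)$ \cite{KRS} & $\Theta(m^{1/(k+1)})$\\
Grounded L-shapes & $O(\log^2n)$ \cite{AKP} & $\Theta(\log n)$\\
\hline
\end{tabular}
\caption{Worst-case numbers of colors.}\label{tab}
\end{table}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects standard tools. Theorems~\ref{thm:main}, \ref{thm:hall} and~\ref{thm:hyper} are proved in Section~\ref{sec:chi}, and Theorems~\ref{thm:sparse} and~\ref{thm:line} in Section~\ref{sec:sparse}. Section~\ref{sec:disc} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Strings.}
We identify the vertices of a string graph with their curves. It is standard that every string graph can be represented by polygonal arcs in general position. For a vertex set $U$ we write $N(U)=\bigcup_{u\in U}N(u)$; this set may meet $U$.

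\begin{lemma}[{\cite[Lemma 2.6]{KRS}}]\label{lem:planar}
If $U$ and $S$ are independent sets in a string graph, then $D(U,S)$ is planar. In particular, it has at most $3|U|$ edges.
\end{lemma}

\mn\textbf{Traces and free sets.}
Let $H$ be a hypergraph and let $U\subseteq V(H)$. A \emph{trace} on $U$ is a set $e\cap U$, where $e$ is a hyperedge. The \emph{Delaunay graph} of $H$ on $U$ is the graph on $U$ whose edges are the two-element traces. A set $W\subseteq U$ is \emph{free in $U$} if no trace on $U$ of size at least two is contained in $W$. For a real number $t\ge1$, we call $H$ \emph{$t$-reducible} if every $U\subseteq V(H)$ has a subset of size at least $|U|/t$ that is free in $U$.

The next lemma is a well-known degeneracy argument; see, e.g.,~\cite{AKP}.

\begin{lemma}\label{lem:free}
Suppose that for every $X\subseteq U$ the Delaunay graph of $H$ on $X$ has at most $d|X|$ edges. Then some set of at least $|U|/(2d+1)$ vertices is free in $U$.
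\end{lemma}

\begin{proof}
Starting from $U$, repeatedly delete a vertex of minimum degree in the Delaunay graph on the remaining set, and record its at most $2d$ edges. The recorded graph is $\lfloor2d\rfloor$-degenerate, so it has an independent set $W$ of the required size. In a trace of size at least two, the last two vertices to be deleted form a recorded edge. Hence $W$ is free in $U$.
\end{proof}

\mn\textbf{From free sets to CF-colorings.}
We use the standard algorithm of~\cite{ELRS,HS}, with a slightly more careful count of its rounds.

\begin{lemma}\label{lem:peel}
If $H$ is $t$-reducible, then every $B\subseteq V(H)$ can be colored with $O(t\log(2+|B|/t))$ colors so that every non-empty trace on $B$ has a uniquely colored vertex.
\end{lemma}

\begin{proof}
Let $U$ be the uncolored part of $B$. In each round, give a new color to a largest set that is free in $U$. In the last round that colors a vertex of a hyperedge $e$, the whole trace $e\cap U$ lies in a free set, so it is a single vertex. This vertex is uniquely colored in $e\cap B$.

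Each round multiplies $|U|$ by at most $1-1/t$. After $\lceil t\ln(2+|B|/t)\rceil$ rounds at most $t$ vertices remain, and at most $t$ more rounds color them.
\end{proof}

\section{CF-coloring in terms of the chromatic number}\label{sec:chi}

We first reduce the coloring of a string graph to that of two reducible hypergraphs. We then bound the $k$-CF-chromatic number of a reducible hypergraph with few hyperedges, and finally give matching constructions.

\subsection{A linear dependence on the chromatic number}

Let $G=(V,E)$ be a string graph with Hall ratio $\rho$. As in several arguments for abstract graphs (e.g.,~\cite{BGKM,PT}), we start from a maximal independent set $I$. Define
\[
H_1=\big(I,\ \{N(v)\cap I: v\in V\setminus I\}\big),\qquad
H_2=\big(V\setminus I,\ \{N(v):v\in I\}\big).
\]
Every vertex outside $I$ has a neighbor in $I$. Hence $k$-CF-colorings of $H_1$ and $H_2$ with disjoint palettes together form a $k$-CF-coloring of $G$, and
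\begin{equation}\label{eq:split}
\kcf(G)\le\kcf(H_1)+\kcf(H_2).
\end{equation}

\begin{proposition}\label{prop:red}
Both $H_1$ and $H_2$ are $7\rho$-reducible.
\end{proposition}

\begin{proof}
For $H_1$, let $X\subseteq I$. For each edge of $D(X,V\setminus I)$, choose one vertex that defines it. Distinct edges get distinct vertices. At least a $1/\rho$ fraction of the chosen vertices form an independent set $S$. The graph $D(X,S)$ has exactly $|S|$ edges, so $|S|\le3|X|$ by Lemma~\ref{lem:planar}. Thus the Delaunay graph of $H_1$ on $X$ has at most $3\rho|X|$ edges. Lemma~\ref{lem:free} applies, and $6\rho+1\le7\rho$.

For $H_2$, let $U\subseteq V\setminus I$, and choose an independent set $U_0\subseteq U$ with $|U_0|\ge|U|/\rho$. For every $X\subseteq U_0$ the graph $D(X,I)$ is planar. By Lemma~\ref{lem:free}, some set $W$ of size at least $|U_0|/7$ is free in $U_0$. A trace on $U$ that is contained in $W$ is also a trace on $U_0$. Hence $W$ is free in $U$.
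\end{proof}

Together with~\eqref{eq:split} and Lemma~\ref{lem:peel}, this already gives $\cf(G)=O(\rho\log n)$.

\subsection{Hypergraphs with few hyperedges}

We color at random, with probabilities on many scales so that large hyperedges also see a unique color. Pach and Tardos~\cite{PT} used a geometric distribution for the same purpose.

\begin{lemma}\label{lem:random}
For every $k$ there is $t_0$ such that, for every integer $t\ge t_0$, there is a probability distribution on at most $2t$ colors with the following property. Among $s$ independent samples, where $1\le s\le t^{2k+2}$, some color occurs between $1$ and $k$ times with probability at least $1-(8k/t)^k$.
\end{lemma}

\begin{proof}
Put $L=\lceil(2k+2)\log t\rceil$ and $r=\lfloor t/L\rfloor$. We may assume that $L\ge16$. For $1\le i\le L$, take a palette $P_i$ of $r$ colors, each of probability $2^{-i}/t$. These palettes have total mass at most $r/t\le1/16$. Spread the remaining mass evenly over a palette $P_0$ of $t$ colors. Every color has probability at most $1/t$, and those of $P_0$ have probability at least $1/(2t)$. For $s\le k$ there is nothing to prove.

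\mn\emph{Case 1: $k<s\le t/22$.}
If the conclusion fails, at most $s/(k+1)$ colors occur. So at least $j=\lceil ks/(k+1)\rceil$ samples repeat an earlier color. Given its predecessors, a sample does so with probability at most $s/t$. As $k\le j\le s\le2j$, the probability of failure is at most
\[
\binom sj\Big(\frac st\Big)^j\le\Big(\frac{8j}t\Big)^j\le\Big(\frac{8k}t\Big)^k .
\]
The last step holds because $(8x/t)^x$ decreases on $(0,t/(8e)]$ and $8e<22$.

\mn\emph{Case 2: $s>t/22$.}
Choose $r$ colors with a common probability $p$ such that $1/44\le sp\le1$. They are taken from $P_0$ if $s\le t$, and from $P_{\lceil\log(s/t)\rceil}$ otherwise. Since $rp\le1/16$, the probability that more than $s/2$ samples receive these colors is at most $2^s(rp)^{s/2}\le2^{-s}$.

Reveal the multiplicities of the $r$ colors one at a time. As long as the revealed multiplicities sum to at most $s/2$, the next one is binomial with parameters $s'\in[s/2,s]$ and $p'\in[p,2p]$. It then equals $1$ with probability
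\[
s'p'(1-p')^{s'-1}\ge c:=e^{-4}/88 .
\]
So the probability that no color occurs exactly once is at most $2^{-t/22}+(1-c)^r$. Since $r=\Omega(t/\log t)$, this is less than $(8k/t)^k$ for large $t$.
\end{proof}

The first part of the next proposition is Theorem~\ref{thm:hyper}.

\begin{proposition}\label{prop:few}
Let $H$ have at most $m\ge1$ hyperedges. Then $\kcf(H)=O(m^{1/(k+1)})$. If $H$ is $t$-reducible, then also
\[
\kcf(H)=O\big(t\log(2+m/t^{k+1})\big).
\]
\end{proposition}

\begin{proof}
Choose a vertex in each non-empty hyperedge, give all unchosen vertices one extra color, and pass to the traces on the chosen set. This preserves $t$-reducibility, so we may assume that $|V(H)|\le m$.

For the first assertion, put $t=\max\{t_0,\lceil m^{1/(k+1)}\rceil\}$. For the second, increase $t$ by at most a constant factor so that it is an integer and $t\ge t_0$. If $m>t^{2k+2}$, then $m/t^{k+1}\ge\sqrt m$, and the second assertion follows from Lemma~\ref{lem:peel} with $B=V(H)$. So in both cases we may assume that $m\le t^{2k+2}$.

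Color the vertices independently according to Lemma~\ref{lem:random}. In some outcome, at most $(8k)^km/t^k$ hyperedges violate the $k$-CF condition. Let $B$ consist of one vertex from each of them. Recolor $B$ with a new palette so that every non-empty trace on $B$ has a uniquely colored vertex. Hyperedges that meet $B$ now have a unique color. The others satisfied the condition before, and their colors have not changed.

For the first assertion, $|B|=O(t)$, so we may give the vertices of $B$ distinct colors. For the second, $|B|/t=O(m/t^{k+1})$, and we color $B$ by Lemma~\ref{lem:peel}.
\end{proof}

\subsection{Lower bounds}

Our constructions combine two known devices, so that their costs multiply. One is the logarithmic lower bound for intervals~\cite{ELRS,CH}. The other, used in~\cite{KRS}, is a small curve that meets exactly $k+1$ strings.

Consider the complete $(k+1)$-ary tree of height $h\ge0$, which has $m=(k+1)^h$ leaves. A \emph{bundle} is a set of $m$ pairwise disjoint strings indexed by these leaves. It comes with a \emph{probe} for each internal node $x$, that is, a string whose only neighbors are the strings indexed by the leaves below $x$. A bundle has fewer than $m$ probes. If its strings contain parallel segments arranged in the order of the leaves, the probes can be drawn as pairwise disjoint transversal segments.

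\begin{claim}\label{cl:bundle}
Every $k$-CF-coloring uses at least $h+1$ colors on the $m$ strings of a bundle.
\end{claim}

\begin{proof}
The probe of an internal node $x$ forces some color to occur between $1$ and $k$ times below $x$. This color is absent below one of the $k+1$ children of $x$. By induction, at least $i+1$ colors occur below a node of height $i$.
\end{proof}

\begin{proposition}\label{prop:lower}
For $t\ge2$ and $h\ge0$ there is a $t$-colorable string graph $G$ with at most $(t(k+1)^h)^{k+1}$ vertices and $\kcf(G)\ge(t-1)(h+1)/k$.
\end{proposition}

\begin{proof}
Place $p=t-1$ bundles of vertical segments side by side on the $x$-axis, with their probes above the axis. For every set $Q$ of $k+1$ strings from $k+1$ different bundles, choose its own point $z_Q$ below the axis.

Extend each string $v$ of each bundle from its lower endpoint, by a simple polygonal arc in the lower halfplane that passes through exactly those $z_Q$ with $v\in Q$. Within one bundle these arcs can be kept pairwise disjoint. Indeed, they have to visit disjoint sets of points, and they can be drawn one after another: the open halfplane stays connected when we remove finitely many points and disjoint arcs that touch its boundary only at one end. Finally, replace each $z_Q$ by a tiny segment through it. This is a further probe, and its neighborhood is $Q$.

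All probes are pairwise disjoint, so $\chi(G)\le p+1=t$. The number of vertices is at most $2pm+(pm)^{k+1}\le(tm)^{k+1}$. In a $k$-CF-coloring no set $Q$ is monochromatic, so each color occurs in at most $k$ bundles. Claim~\ref{cl:bundle} gives the bound.
\end{proof}

For $k=1$, the bundles can follow the curves of any given string graph.

\begin{proposition}\label{prop:blow}
Let $F$ be a string graph on $p$ vertices and let $h\ge0$. There is a string graph $G$ with at most $((p+1)2^h)^2$ vertices such that
\[
\chi(G)\le\chi(F)+1,\qquad \omega(G)\le\max\{\omega(F),3\},\qquad \cf(G)\ge\frac{p\,(h+1)}{\alpha(F)} .
\]
If $F$ is represented by segments in general position, then $G$ is a segment graph.
\end{proposition}

\begin{proof}
Represent $F$ in general position, and replace each curve by a bundle of $2^h$ nearby parallel copies. Draw the probes of the bundles away from all crossings. For each crossing pair of copies, add a tiny segment through one of their crossing points. All probes are pairwise disjoint, and the neighborhood of each is an independent set or a pair. This gives the bounds on $\chi$ and $\omega$. The vertices are counted as before. In a CF-coloring, the bundles of adjacent vertices of $F$ share no color. So each color occurs in at most $\alpha(F)$ bundles, and Claim~\ref{cl:bundle} applies.
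\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:hall}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\chi(G)\le t$, then $H_1$ and $H_2$ are $7t$-reducible by Proposition~\ref{prop:red}, and each has at most $n$ hyperedges. Both upper bounds follow from~\eqref{eq:split} and Proposition~\ref{prop:few}.

For the lower bound, suppose first that $t^{k+1}\le n$. Let $h\ge0$ be the largest integer with $(t(k+1)^h)^{k+1}\le n$. Then $h+1=\Omega(\log(2n/t^{k+1}))$, and we apply Proposition~\ref{prop:lower}. For $k=1$ we may instead apply Proposition~\ref{prop:blow} to $t-1$ pairwise crossing segments. If $t^{k+1}>n$, we use the construction for $t'=\lfloor n^{1/(k+1)}\rfloor$. When $t'=1$, the number $n$ is bounded and the assertion is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
The first bound follows from~\eqref{eq:split} and Propositions~\ref{prop:red} and~\ref{prop:few}.

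For the second we use the theorem of Davies~\cite{Dav} that string graphs have Assouad--Nagata dimension at most $2$. It gives an absolute constant $C$ and a partition of $V(G)$ into three classes, each partitioned into clusters, with two properties. Vertices of one cluster are at distance at most $C$ in $G$, and vertices in different clusters of one class are at distance greater than $2$. Thus a cluster has at most $\Delta^{C+1}$ vertices, and a hyperedge of $H_i$ meets at most one cluster of each class. Apply Lemma~\ref{lem:peel} to the intersection of each cluster with $V(H_i)$, using one palette per class. This gives $\cf(H_i)=O(\rho\log\Delta)$ for $i=1,2$.

Finally, Walczak~\cite{Wal} constructed triangle-free segment graphs $F$ on $p$ vertices with $\alpha(F)=O(p/\log\log p)$. Proposition~\ref{prop:blow} with $h=\lfloor\log p\rfloor$ turns them into $K_4$-free string graphs with $O(p^4)$ vertices and $\cf=\Omega(\log p\log\log p)$.
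\end{proof}

\section{CF-coloring of string graphs with a large chromatic number}\label{sec:sparse}

Sparsity controls only the traces of pairwise disjoint strings. The Delaunay graph defined by all strings may be complete, so Lemma~\ref{lem:peel} no longer suffices. We replace its nested sequence of uncolored sets by a sequence that need not be nested.

For $U,U'\subseteq V(G)$, write $U\xrightarrow{q}U'$ if $U$ has a coloring with $q$ colors such that, for every $v\in N(U)\setminus N(U')$, the set $N(v)\cap U$ has a uniquely colored vertex.

\begin{lemma}\label{lem:chain}
If $V(G)=U_0\xrightarrow{q_0}U_1\xrightarrow{q_1}\cdots\xrightarrow{q_{R-1}}U_R=\emptyset$, then $\cf(G)\le\sum_i q_i$.
\end{lemma}

\begin{proof}
Use disjoint palettes, and give each vertex its color in the last set $U_i$ that contains it. For a non-isolated vertex $v$, take the last $i$ with $v\in N(U_i)$. The neighbors of $v$ colored from the $i$-th palette are exactly those in $U_i$. Since $v\notin N(U_{i+1})$, one of them is uniquely colored.
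\end{proof}

We shall shrink a set $U$ in two steps. The first exchanges a part of $U$ for an independent set, which may be somewhat larger. The second exchanges this independent set for a much smaller set.

\subsection{From a sparse set to an independent set}

\begin{lemma}\label{lem:toind}
Let $U$ be $\beta$-sparse. There are a set $W\subseteq U$ with $|W|\ge|U|/(3\beta)$ and an independent set $I\subseteq V(G)$ with $|I|\le2\beta|U|$, such that every vertex $v\notin N(I)$ with $N(v)\cap U\subseteq W$ has at most one neighbor in $U$.
\end{lemma}

\begin{proof}
We run the procedure of Lemma~\ref{lem:free} and build $I$ along the way. Start with $X=U$ and $I=\emptyset$, and repeat the following until $X$ is empty.
\begin{enumerate}
\item While there is a vertex $v\notin N(I)$ such that $N(v)\cap X$ has two elements and is not an edge of $D(X,I)$, add $v$ to $I$. Call this pair the \emph{label} of $v$.
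\item Delete from $X$ a vertex of minimum degree in $D(X,I)$, and record its edges.
\end{enumerate}
The set $I$ stays independent, so each deletion records at most $2\beta$ edges. Hence the recorded graph has at most $2\beta|U|$ edges, and it has an independent set $W$ of size at least $|U|/(2\beta+1)\ge|U|/(3\beta)$.

Once assigned, a label remains an edge of $D(X,I)$ until one of its ends is deleted, and then it is recorded. So the labels are distinct recorded edges, and $|I|\le2\beta|U|$.

Let $v$ have at least two neighbors in $U$ and none in the final set $I$. Consider the last two of these neighbors to be deleted. When the first of them is deleted, they form an edge of $D(X,I)$, since otherwise step~1 would not have ended. So this pair is recorded, and $N(v)\cap U\not\subseteq W$.
\end{proof}

\subsection{From an independent set to a small set}

\begin{lemma}\label{lem:cut}
Let $I$ be an independent set in a string graph $G$, and let $0<\eps\le1$. There are a set $J\subseteq V(G)$ with $|J|\le\eps|I|$ and a coloring of $I$ with $O(\eps^{-3})$ colors such that, for every $v\notin N(J)$, the vertices of $N(v)\cap I$ have distinct colors.
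\end{lemma}

View the arrangement of the strings as a plane graph $\Gamma$. Each string is a path in $\Gamma$, which we identify with its vertex set. A \emph{link} between distinct $a,b\in I$ is a set $a\cup P\cup b$, where $P$ is a subpath of a string that runs from $a$ to $b$ and meets no other member of $I$. A \emph{block} is a link or a member of $I$. The \emph{cost} of a set $Y\subseteq V(\Gamma)$ is the least number of blocks that cover it.

For $A\subseteq I$, let $F(A,Y)$ be the graph whose vertices are the members of $A$ that are disjoint from $Y$. Two of them are adjacent if some link between them is disjoint from $Y$. Enlarging $Y$ can only delete vertices and edges.

The next claim adapts the separator argument of Alon, Seymour and Thomas~\cite{AST}, in the breadth-first form of Plotkin, Rao and Smith~\cite{PRS}. Any exponent below $1$ would give a bound polynomial in $\beta$ in Theorem~\ref{thm:sparse}, and we do not optimize it.

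\begin{claim}\label{cl:sep}
Let $A\subseteq I$ and $m=|A|\ge1$. There is a set $Y$ of cost $O(m^{2/3})$ such that every component of $F(A,Y)$ has at most $m/2$ vertices.
\end{claim}

\begin{proof}
Put $r=\lceil m^{2/3}\rceil$. We maintain a union $Z$ of members of $A$, and connected sets $T_1,\dots,T_h\subseteq V(\Gamma)$ that are pairwise disjoint and pairwise joined by edges of $\Gamma$. As $\Gamma$ has no $K_5$ minor, $h\le4$ at all times. Initially $Z=\emptyset$ and $h=0$. Let $Y=Z\cup\bigcup_jT_j$ and $Y_i=Z\cup\bigcup_{j\ne i}T_j$.

As long as $F(A,Y)$ has a component with more than $m/2$ vertices, let $K$ be its vertex set, pick $a\in K$, and apply the first of the following rules that is applicable.

\mn\emph{Rule 1.} If for some $i$ the set $K$ is also the vertex set of a component of $F(A,Y_i)$, discard $T_i$.

\mn\emph{Rule 2.} Suppose that some vertex of $K$ is at distance at least $3r$ from $a$ in $F(A,Y)$. One of the layers at distances $r,\dots,2r-1$ from $a$ has at most $m/r$ members. Add these members to $Z$. There are at least $r$ vertices on each side of this layer, so $K$ loses at least $r$ vertices. (If no large component remains, we regard $K$ as having become empty.)

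\mn\emph{Rule 3.} Otherwise, for each $i$ there is a link $E_i$, disjoint from $Y_i$, between some $a_i\in K$ and a member of $A\setminus K$. This link meets $T_i$, because $K$ is a component of $F(A,Y)$. Let $E_i'$ be the component of $\Gamma[E_i\setminus T_i]$ that contains $a_i$. It is disjoint from $Y$ and is joined to $T_i$ by an edge. Connect $a$ to each $a_i$ by a chain of fewer than $3r$ links that are disjoint from $Y$. Add a new set $T_{h+1}$, the union of $a$, these chains, and the sets $E'_i$. It is connected, disjoint from $Y$, and joined to each $T_i$. Its cost is at most $1+3rh\le13r$, and $K$ loses the vertex $a$.

\medskip
Rules~2 and~3 shrink $K$, while Rule~1 preserves $K$ and decreases $h$. So the process ends. Rule~2 is applied at most $m/r$ times, and hence $Z$ has cost at most $m^2/r^2\le r$. The final set $Y$ has cost at most $r+4\cdot13r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
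Let $q\ge1$ be an integer, and start with $Y=\emptyset$. While $F(I,Y)$ has a component $A$ with more than $q$ vertices, add to $Y$ the set that Claim~\ref{cl:sep} gives for $A$. Charge its cost evenly to the members of $A$, so that each pays $O(|A|^{-1/3})$. The successive components for which a fixed string pays at least halve in size, and all have more than $q$ vertices. So the final set $Y$ has cost $O(q^{-1/3}|I|)$. Choose $q=O(\eps^{-3})$ so that this is at most $\eps|I|/3$.

Cover $Y$ by at most $\eps|I|/3$ blocks. For each block, put into $J$ the one or three strings from which it is formed. Then $|J|\le\eps|I|$. Color each component of $F(I,Y)$ injectively from one palette of $q$ colors, and color the rest of $I$ arbitrarily from this palette.

Let $v\notin N(J)$ have a neighbor in $I$. Then $v\notin I$. Also $v\notin J$, because every member of $J\setminus I$ has a neighbor in $J$. Hence $v$ is disjoint from all strings of $J$, and so from $Y$. The neighbors of $v$ in $I$ are not in $J$, so they are disjoint from the chosen blocks as well. As we walk along $v$, any two distinct members of $I$ that we meet consecutively are thus joined by a link disjoint from $Y$. Therefore $N(v)\cap I$ lies in one component of $F(I,Y)$, and its colors are distinct.
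\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $U\subseteq V(G)$ be non-empty. It has a $\beta$-sparse subset $U^*$ with $|U^*|\ge|U|/t$. Apply Lemma~\ref{lem:toind} to $U^*$. This gives $W\subseteq U^*$ and an independent set $I$ with
\[
|W|\ge\frac{|U|}{3\beta t}\qquad\text{and}\qquad |I|\le6\beta^2|W| .
\]
Apply Lemma~\ref{lem:cut} to $I$ with $\eps=1/(12\beta^2)$. This gives a set $J$ with $|J|\le|W|/2$ and a coloring of $I$ with $q=O(\beta^6)$ colors. We have
\[
U\ \xrightarrow{\ 1\ }\ (U\setminus W)\cup I\ \xrightarrow{\ q\ }\ (U\setminus W)\cup J .
\]
Indeed, a vertex with no neighbor in $(U\setminus W)\cup I$ has at most one neighbor in $U$, by Lemma~\ref{lem:toind}. If a vertex has no neighbor in $(U\setminus W)\cup J$, then its neighbors in the middle set all lie in $I$, and they have distinct colors.

The last set has at most $|U|-|W|/2\le(1-\frac1{6\beta t})|U|$ vertices. Starting from $V(G)$, we reach the empty set after $O(\beta t\log n)$ such double steps. Lemma~\ref{lem:chain} completes the proof.
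\end{proof}

\subsection{Curves that cross a line}

Let $\mathcal F$ and $\ell$ be as in Theorem~\ref{thm:line}, and let $W\subseteq\mathcal F$. Remove from the curves of $W$ their crossings with each other and with $\ell$. This leaves pairwise disjoint pieces. Call a piece \emph{visible} if it can be reached from $\ell$ by an arc that meets the curves of $W$ only at its last point. Let $z(m)$ be the largest number of visible pieces for a subfamily of at most $m$ curves.

The reflection in the next proof comes from~\cite{KRS}. Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP} bounded the same graph through the complexity of a face when the curves fall into two families of pairwise disjoint curves.

\begin{lemma}\label{lem:zone}
Let $W,S\subseteq\mathcal F$, where $S$ is independent. Then $D(W,S)$ has at most $|W|+27z(|W|)$ edges.
\end{lemma}

\begin{proof}
Write $z=z(|W|)$. The members of $S\cap W$ define at most $|W|$ edges. For every other edge $\{x,y\}$, choose a curve of $S\setminus W$ that defines it, and in this curve a minimal subarc that meets all three of $x$, $y$ and $\ell$. The chosen arcs are pairwise disjoint. By minimality, each endpoint of such an arc is its only point on one of $x$, $y$, $\ell$. There are two cases. In both we apply Lemma~\ref{lem:planar} to slightly shortened pieces.

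\mn\emph{Case 1: the endpoints lie on $x$ and $y$.}
The interior of the arc meets $\ell$ and avoids the curves of $W$. So the arc joins two visible pieces, and different arcs join different pairs of pieces. By Lemma~\ref{lem:planar}, there are at most $3z$ such arcs.

\mn\emph{Case 2: one endpoint lies on $\ell$.}
The rest of the arc lies on one side of $\ell$. Suppose that $M$ arcs lie on a given side. Color $W$ red and blue so that at least $M/2$ of them meet a curve of each color, and keep only these arcs.

Follow each arc from $\ell$ to its first red point. This point lies on a piece that is visible with respect to the red family alone. Likewise, follow the arc from $\ell$ to its first blue point, which lies on a visible piece of the blue family. Discard all pieces on the other side of $\ell$, and reflect in $\ell$ the visible blue pieces together with the subarcs that lead to them.

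The at most $2z$ visible red pieces and reflected blue pieces are now pairwise disjoint. The two subarcs of each arc combine into a curve that meets exactly one piece of each color. These curves are pairwise disjoint and join different pairs of pieces. Lemma~\ref{lem:planar} gives $M/2\le6z$. The two sides together contribute at most $24z$ arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
By Lemma~\ref{lem:zone}, the set $V(G)$ is $\beta$-sparse for $\beta=1+27\max_{1\le m\le n}z(m)/m$. To estimate $z(m)$, take at most $m$ curves and delete a short subarc around each of their crossings with $\ell$. In the arrangement that remains, all (shortened) visible pieces lie on the boundary of a single face, the one that contains $\ell$.

In part~1, this is an arrangement of at most $(s+1)m$ arcs, any two of which cross at most $s$ times. Guibas, Sharir and Sifrony~\cite{GSS} proved that a face in an arrangement of $p$ such arcs has $O(\lambda_{s+2}(p))$ edges. Here $\lambda_{s+2}(p)$ is the maximum length of a Davenport--Schinzel sequence of order $s+2$ on $p$ symbols. It is $O(p\,2^{a(p)^{C'}})$ for some $C'=C'(s)$~\cite{ASS}. Hence $\beta^7=O(2^{a(n)^C})$ for some $C=C(s)$.

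In part~2, it is an arrangement of at most $2sm$ axis-parallel segments. A face in an arrangement of $p\ge2$ such segments has at most $4p-4$ edges~\cite[Lemma 12]{AKP}. Hence $\beta=O(1)$.

In both cases, Theorem~\ref{thm:sparse} with $t=1$ gives the assertion.
\end{proof}

\section{Discussion}\label{sec:disc}

For every fixed $k$, Theorem~\ref{thm:main} determines the worst case in terms of $n$ and $\chi$ up to a constant factor. Its upper bound uses geometry only through the edge count in Lemma~\ref{lem:planar}. It therefore holds in every class of graphs whose independent sets are $O(1)$-sparse.

We do not claim that the dependence on $\beta$ in Theorem~\ref{thm:sparse} is optimal, and we do not know whether the inverse Ackermann factor in Theorem~\ref{thm:line} is needed. One may also ask for a common strengthening of the upper bounds $O(\rho\log n)$ and $O(\beta^7t\log n)$. Let $\tau(G)$ be the largest Hall ratio of a graph $D(U,S)$ with $S$ independent and disjoint from $U$. Keeping in $S$ only the vertices with exactly two neighbors in $U$, we see that some induced subgraph of $G$ has CF-chromatic number at least $\tau(G)$. Does every string graph satisfy $\cf(G)=O(\tau(G)\log n)$?

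\end{document}
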